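\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[margin=33mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{HC}{Hadwiger Conjecture}
\newtheorem*{LHC}{List Hadwiger Conjecture}
\newtheorem*{remark}{Remark}

\renewcommand{\baselinestretch}{1.1}

\begin{document}

\title{A Short Proof that $K_5$-Minor-Free Graphs are $5$-Choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{S}krekovski (1998) extended the $5$-choosability of planar graphs,
due to Thomassen (1994), to graphs with no $K_5$-minor. His proof uses
the structure theorem of Wagner (1937). Wood and Linusson (2010) replaced
that theorem by an analysis of small separations. This paper gives a
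self-contained proof, about a page long, that needs neither the structure
theorem nor separations. The idea is to colour a suitable connected set of
vertices and then contract the whole set to one vertex.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Much of the work on colouring graphs\footnote{Graphs are finite and simple,
and colourings are proper. A set $Q$ of vertices of $G$ is \emph{connected}
if the induced subgraph $G[Q]$ is connected. Loops and repeated edges
created by a contraction are discarded.} with an excluded minor goes back
to a conjecture posed by Hadwiger \cite{Hadwiger} in 1943.

\begin{HC}
A graph with no $K_t$-minor has chromatic number less than $t$.
\end{HC}

This holds for $t\leq6$ (see \cite{RST}), while counterexamples for large
$t$ are announced in a recent preprint \cite{OpenAI-Counter}.

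We are concerned with the corresponding problem for lists. Suppose that each
vertex $v$ of a graph $G$ comes with a set $L(v)$ of permitted colours. We
call $L$ a \emph{list-assignment}, and call $G$ \emph{$L$-colourable} if
some colouring gives every vertex a permitted colour. If this is so whenever
all the lists have at least $k$ colours, then $G$ is \emph{$k$-choosable}.
Wood \cite{Wood} proposed the following.

\begin{LHC}
A graph with no $K_t$-minor is $t$-choosable.
\end{LHC}

Bar\'at, Joret and Wood \cite{BJW} refuted this for $t\geq8$, and Steiner
\cite{Steiner} showed that lists of size $(2-o(1))t$ can be necessary.
Recent preprints \cite{OpenAI-List,GuXu} show that lists of size $O(t)$
suffice, as conjectured by Kawarabayashi and Mohar \cite{KM}. For $t=5$ the
exact answer is known. Planar graphs are $5$-choosable by a theorem of
Thomassen \cite{Thomassen}, and an example of Voigt \cite{Voigt} shows that
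$5$ cannot be replaced by $4$. \v{S}krekovski \cite{Skrekovski} obtained
the same upper bound without planarity.

\begin{theorem}[\cite{Skrekovski}]
\label{thm:main}
If a graph has no $K_5$-minor, then it is $5$-choosable.
\end{theorem}

We know of two earlier routes to Theorem~\ref{thm:main}. The first uses the
theorem of Wagner \cite{Wagner} to decompose the graph into planar pieces
and copies of one exceptional graph, and treats the planar pieces by
Thomassen's method. It is taken by \v{S}krekovski \cite{Skrekovski}, by He,
Miao and Shen \cite{HMS}, and, for correspondence colouring, by Li and Wang
\cite{LiWang}. The second route, due to Wood and Linusson \cite{WL}, is
self-contained and is the closest to ours. They prove a lemma on
contractible edges in $2$-connected graphs, use it to characterise rooted
$K_3$-minors, and then run an induction with nine cases. Four of these cases
handle separations, and one of the four requires a proof that adding an edge
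creates no $K_5$-minor.

The purpose of this paper is to show that the graph need not be decomposed
along small cut-sets at all. Our proof consists of one short lemma and an
induction with two cases. It quotes no other result, makes no use of
embeddings or $2$-connectivity, and never adds an edge.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We borrow several ideas. From Thomassen \cite{Thomassen} comes the device of
reserving two colours for a vertex $v$ and choosing between them later. From
Wood and Linusson \cite{WL} come the use of a vertex $z$ whose neighbourhood
plays the role of the outer face, the contraction of $vz$, and the use of a
rooted $K_3$-minor to limit the common neighbours of $v$ and $z$.

Both of those proofs carry a precoloured clique through the induction. Our
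clique has no colours: it only records how many colours each of the other
vertices may have lost.

\begin{definition}
Let $K$ be a clique in a graph $G$, and let $z\in K$. The \emph{weight}
$w(u)$ of a vertex $u\in V(G)\setminus K$, with respect to $(G,K,z)$, is the
number of neighbours of $u$ in $K$, where $z$ is counted twice.
\end{definition}

The gain is that one vertex of $K$ can now stand for an entire connected
set, however many colours appear on it, provided that no remaining vertex
has two neighbours in that set. Contracting such a set is the new step, and
it replaces the analysis of separations. The set is found greedily, by
absorbing any vertex with two neighbours in it (the rule familiar from
$2$-neighbour bootstrap percolation).

For distinct vertices $a,b,c$, a \emph{$K_3$-minor rooted at $a,b,c$} is a
triple of disjoint connected sets, called \emph{branch sets}, that contain
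$a,b,c$ respectively and have an edge between each two of them.

\begin{lemma}
\label{lem:grow}
Every non-empty clique $A$ in a graph $H$ is contained in a connected set
$Q\subseteq V(H)$ such that:
\begin{itemize}
\item[(a)] $H[Q]$ has a $K_3$-minor rooted at $a,b,c$ for all distinct
  $a,b,c\in Q$,
\item[(b)] each vertex of $H-Q$ has at most one neighbour in $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $A$ is connected and satisfies (a). Let $Q\supseteq A$ be a maximal
connected set satisfying (a), and suppose that some vertex $u\notin Q$ has
at least two neighbours in $Q$. To contradict maximality, it suffices to
find a $K_3$-minor in $H[Q\cup\{u\}]$ rooted at $a,b,u$, for any distinct
$a,b\in Q$. If $u$ has a neighbour $c\in Q\setminus\{a,b\}$, then take a
$K_3$-minor in $H[Q]$ rooted at $a,b,c$, and add $u$ to the branch set
containing $c$. Otherwise $u$ is adjacent to both $a$ and $b$. Then take an
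$ab$-path $P$ in $H[Q]$, and use the branch sets $\{a\}$,
$V(P)\setminus\{a\}$ and $\{u\}$.
\end{proof}

To prove Theorem~\ref{thm:main} we may assume that the graph is connected.
Colour any vertex $z$ from its list, delete that colour from the lists of
its neighbours, and apply the next lemma with $K=\{z\}$.

\begin{lemma}
\label{lem:main}
Let $G$ be a connected $K_5$-minor-free graph, let $K$ be a clique in $G$
with $|K|\leq3$, and let $z\in K$. If $L$ is a list-assignment of $G-K$ with
\[
  |L(u)|\geq 5-w(u)\quad\text{for every }u\in V(G)\setminus K,
\]
then $G-K$ is $L$-colourable.
\end{lemma}

\begin{proof}
We use induction on $|V(G)\setminus K|$, and may assume that this number is
positive. Induction will only be applied to connected minors of $G$.

\smallskip
\textbf{\boldmath Case 1. Every list has at least three colours:}
As $G$ is connected, some vertex $v\notin K$ has a neighbour in $K$. Colour
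$v$ from its list, and delete that colour from the lists of its neighbours.
Obtain $G'$ from $G$ by contracting $K$ into $z$. Each vertex
$u\notin K\cup\{v\}$ started with at least three colours, and with at least
five if it is not adjacent to $z$ in $G'$, since then $w(u)=0$. It has lost
at most one colour, and only if it is adjacent to $v$. So induction applies
to $(G',\{v,z\},z)$, and colours the rest of $G-K$.

\smallskip
\textbf{\boldmath Case 2. Some vertex $v\notin K$ has $|L(v)|\leq2$:}
Let $A:=K\setminus\{z\}$, and let $k$ be the number of neighbours of $v$ in
$A$. Since $w(v)\geq3$ and $|A|\leq2$, the vertex $v$ is adjacent to $z$,
and $k\geq1$. Thus $w(v)=k+2$ and $|L(v)|\geq3-k$. Let $Q$ be the set given
by Lemma~\ref{lem:grow} for the clique $A$ in $H:=G-\{v,z\}$. We colour
$Q\setminus A$, then $v$, and then the remaining vertices.

Obtain $G_1$ from $G[Q\cup\{v,z\}]$ by contracting $vz$ into $z$. Delete the
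colours in $L(v)$ from the list of each vertex in $Q\setminus A$ that is
adjacent in $G$ to $v$ but not to $z$. Such a vertex loses at most two
colours, and its weight rises by two on passing to $(G_1,K,z)$. The other
vertices in $Q\setminus A$ keep their lists and weights. So induction
applies to $(G_1,K,z)$, and colours $G_1-K=G[Q\setminus A]$.

At most two vertices in $Q$ are adjacent in $G$ to both $v$ and $z$.
Indeed, by (a), three such vertices would root a $K_3$-minor in $G[Q]$,
which together with $v$ and $z$ would form a $K_5$-minor. Exactly $k$ of
these common neighbours lie in $A$, so at most $2-k$ lie in $Q\setminus A$.
Every other neighbour of $v$ in $Q\setminus A$ has a colour outside $L(v)$.
Since $|L(v)|\geq3-k$, the colouring extends to $v$.

Finally, obtain $G_2$ from $G$ by contracting $Q$ into a vertex $q$. Then
$\{q,v,z\}$ is a clique, since $k\geq1$. For each vertex
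$u\notin Q\cup\{v,z\}$ of $G$, delete from $L(u)$ the colours of its
neighbours in $(Q\setminus A)\cup\{v\}$. The number of colours left is at
least
\[
  5-|N_G(u)\cap Q|-|N_G(u)\cap\{v\}|-2\,|N_G(u)\cap\{z\}|.
\]
By (b), $|N_G(u)\cap Q|\leq1$, so this expression equals $5$ minus the
weight of $u$ with respect to $(G_2,\{q,v,z\},z)$. Induction therefore
colours $G_2-\{q,v,z\}=G-(Q\cup\{v,z\})$ from the reduced lists, which
completes an $L$-colouring of $G-K$.
\end{proof}

\begin{remark}
The precolouring statement of Wood and Linusson \cite[Lemma~7]{WL}, which
includes that of Thomassen, also follows. There one has sets
$A\subseteq B\subseteq V(G)$, where $A$ is a precoloured clique, and the
graph $G^+$ formed by joining a new vertex $\alpha$ to $B$ has no
$K_5$-minor. Lists have at least three colours on $B\setminus A$ and at
least five outside $B$, and the claim is that the precolouring extends to
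$G$. Delete from each list the colours of the precoloured neighbours. For a
component $C$ of $G-A$, let $K$ consist of the vertices of the clique
$A\cup\{\alpha\}$ with a neighbour in $C$. Then $|K|\leq3$, as otherwise
contracting $C$ gives a $K_5$. If $K$ is empty, colour $C$ by
Theorem~\ref{thm:main}. If not, apply Lemma~\ref{lem:main} to
$G^+[V(C)\cup K]$, with $z=\alpha$ if $\alpha\in K$ and with any $z\in K$
otherwise.
\end{remark}

\end{document}
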